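\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sb}{\mathbb{G}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Szeg\H{o} projection on quotient domains]{Short proofs for the Szeg\H{o} projection on quotient domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32A25, Secondary: 32A35, 32A40, 46B70}
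\keywords{Szeg\H{o} projection, quotient domains, Thullen domains, random polynomials, interpolation}

\begin{document}

\begin{abstract}
The theorems of Chen and Yuan on the Szeg\H{o} projection on quotient domains are given short proofs. The boundary value problem underlying their Hardy spaces is solved on the polydisc and on the ball by a single argument with Gaussian polynomials, under a weaker hypothesis. The sharp $L^p$ ranges on the symmetrized bidisc, the generalized Thullen domains and the minimal ball are interpolated from the classical unweighted theorems and two elementary weighted $L^2$ inequalities. No Muckenhoupt theory, covering lemma or singular measure is needed.
\end{abstract}

\maketitle

\section{Introduction}

The $L^p$ theory of the Szeg\H{o} projection begins with the theorem of M.~Riesz \cite{Rie28} on the unit disc $\D$. It passes to the polydisc $\D^n$ by iteration, and Kor\'anyi and V\'agi \cite{KV71} proved its analogue on the unit ball $\B^n$. The full range $1<p<\infty$ persists on strongly pseudoconvex domains with $C^2$ boundary \cite{LS17}, but it can shrink when the boundary is singular, even in the plane \cite{LS04}.

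\medskip

Quotients by finite groups are singular domains on which the range can often be found exactly. For the Bergman projection see \cite{CKY20,BCEM22,CM26}, and for Szeg\H{o} projections with Jacobian weights see \cite{GG23}. Chen and Yuan \cite{CY23} treated the Szeg\H{o} projection with respect to surface measure. The purpose of this article is to simplify the proofs of their theorems.

\medskip

Their setting is as follows. Either $X\subset\C^n$ is a bounded complete Reinhardt domain with $C^2$ boundary and $\Gamma_X=\partial X$, or $X=\D^n$ and $\Gamma_X=\T^n$. A finite group $G\subset U(n)$ acts on $X$, the quotient map $\Phi:X\to\Omega$ is proper, holomorphic and smooth up to the boundary, and $\Gamma_\Omega=\Phi(\Gamma_X)$. The surface measures $\sigma$ on $\Gamma_X$ and $\mu$ on $\Gamma_\Omega$ are related by $\Phi^*\mu=w\sigma$. The density $w$, and with it the quadruple $(X,\Omega,\Phi,G)$, is called \emph{admissible} if some zero-free $G$-invariant holomorphic function $g$ on $X$ has boundary values $g^*$ with $|g^*|^2=w$ almost everywhere. Such a $g$ determines Hardy spaces $H^p(\Omega)$ and a Szeg\H{o} projection $S_\Omega$, recalled in \S\ref{SecHardy}. Let $S_X$ and $K_X$ be the Szeg\H{o} projection and kernel of $X$. Theorems A--D below are those of \cite{CY23}. The first two hold for every admissible quadruple.

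\medskip

{\bf Theorem A.}
For $f\in L^2(\Gamma_\Omega)$,
\[
S_\Omega(f)=\frac1{|G|}\Phi_*\left(\int_{\Gamma_X}\frac{K_X(z,\zeta)}{g(z)\overline{g^*(\zeta)}}f(\Phi(\zeta))w(\zeta)\,d\sigma(\zeta)\right),
\]
where $\Phi_*$ sums a function of $z$ over the fibres of $\Phi$, with multiplicity.

\medskip

As usual, a projection $S$ on $L^2$ is called bounded on a space $L^p$ if $\|Sf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$.

\medskip

{\bf Theorem B.}
Let $1<p<\infty$. Then $S_\Omega$ is bounded on $L^p(\Gamma_\Omega)$ exactly when $S_X$ is bounded on the $G$-invariant functions in $L^p(\Gamma_X,w^{1-\frac p2})$. The same equivalence holds for boundedness into $H^p(\Omega)$ and $H^p(X,w^{1-\frac p2})$, respectively.

\medskip

The sharp results concern the domains
\begin{align*}
\Sb^2&=\{(z_1+z_2,z_1z_2):z\in\D^2\},\\
\Omega_{m,k}&=\{\zeta\in\C^2:|\zeta_1|^{2/m}+|\zeta_2|^{2/k}<1\},\qquad m,k\in\Z^+.
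\end{align*}

{\bf Theorem C.}
On the symmetrized bidisc $\Sb^2$, the range of $L^p$ boundedness of the Szeg\H{o} projection is $\frac43<p<4$.

\medskip

{\bf Theorem D.}
On the generalized Thullen domain $\Omega_{m,k}$ with $\max(m,k)\ge2$, the range of $L^p$ boundedness of the Szeg\H{o} projection is $\left(\frac{2m+4}{m+4},\frac{2m+4}{m}\right)\cap\left(\frac{2k+4}{k+4},\frac{2k+4}{k}\right)$.

\medskip

For these projections to be defined, the densities must be admissible. On $\D^n$ and $\B^n$ this is shown in \cite{CY23} for continuous $w$ with $\log w\in L^1$. Less is needed.

\medskip

{\bf Theorem E.}
Let $X$ be $\D^n$ or $\B^n$. Every positive measurable $G$-invariant function $w$ on $\Gamma_X$ with $|\log w|^{1/2}\in L^1(\Gamma_X)$ is admissible.

\medskip

Theorems A and B come from one unitary equivalence, as in \cite{CY23} and in the spirit of Bell's formula \cite{Bel82}; there we only shorten the presentation. The simplification lies in the two long steps of \cite{CY23}.

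The first is admissibility. In \cite{CY23} it is obtained on $\D^n$ from singular measures with prescribed Fourier coefficients, following \cite{R69}. On $\B^n$ it is obtained from Rudin's approximation lemmas \cite{R83} and a Vitali covering of a fundamental region. We use only that $\Gamma_X$ lies on a sphere in both cases. There any size can be approximately prescribed for a Gaussian polynomial, and subtracting a small one lowers the $L^{1/2}$ error on average. The group is dealt with at the end, by averaging $\log g$.

The second is the weighted estimate. In \cite{CY23} it rests on the Muckenhoupt theory of \cite{MZ15,WW21}, with a case analysis over nonisotropic balls for Theorem D. We observe that the whole sharp range is already visible in weighted $L^2$, where orthogonality suffices. Beyond textbook facts, we quote only the unweighted theorems of Riesz and Kor\'anyi--V\'agi and the interpolation theorem of Stein and Weiss. They are stated in \S\ref{SecReduction}.

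\medskip

Several ideas are borrowed. The solvability of $\Re h^*=\varphi$ in $H^p$ for $p<1$ goes back to Aleksandrov \cite{Ale79,Ale82}, and the iteration in $L^{1/2}$ is that of his construction of inner functions, as presented in \cite{R83}. The closest relatives of our Gaussian step are the averaging arguments with Ryll--Wojtaszczyk polynomials \cite{RW83,Ale84,R86}. Lemma \ref{squares} is a weak form of Quillen's theorem \cite{Q68}. Lemma \ref{circle} is an inequality of Hardy and Littlewood \cite{HL36}, proved by the method of Helson and Szeg\H{o} \cite{HS60}. The reduction to moments of monomials in Lemma \ref{sphere} is a standard device on Reinhardt domains (see for example \cite{CZ16}). For unboundedness we follow \cite{CY23} in testing on a function whose projection is constant.

\medskip

Section \ref{SecChange} records the change of variables, and \S\ref{SecHardy} contains the proofs of Theorems A and B. In \S\ref{SecQuot} we prove Theorem E and reduce the $L^p$ problem to weighted $L^2$ estimates. These estimates, and with them Theorems C and D, are proved in \S\ref{SecEx}.

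\section{The change of variables formula}\label{SecChange}

That $\Phi$ is the quotient map means that its fibres are the $G$-orbits, in $X$ and over almost every point of $\Gamma_\Omega$. The boundary part of this assumption is implicit in \cite{CY23}, and it is evident in the examples. Functions on $\Gamma_\Omega$ thus correspond to $G$-invariant functions on $\Gamma_X$.

In real parameters $x_1,\dots,x_d$ on $\Gamma_X$, the density $w$ is the Jacobian
\begin{equation}\label{gram}
w=\left(\frac{\det\big[\Re\langle\partial_{x_j}\Phi,\partial_{x_l}\Phi\rangle\big]}{\det\big[\Re\langle\partial_{x_j}z,\partial_{x_l}z\rangle\big]}\right)^{1/2}.
\end{equation}
It is continuous and $G$-invariant. The complex Jacobian determinant of $\Phi$ is a bounded holomorphic function, not identically zero, so it is nonzero at almost every $z\in\Gamma_X$. At such a point $d\Phi$ is injective, so $w(z)>0$ and the stabilizer of $z$ is trivial. The area formula therefore gives, for measurable $f\ge0$,
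\begin{equation}\label{change}
\int_{\Gamma_X}(f\circ\Phi)\,w\,d\sigma=|G|\int_{\Gamma_\Omega}f\,d\mu.
\end{equation}

\section{The Hardy spaces and the Szeg\H{o} projection}\label{SecHardy}

For $0<p<\infty$, the space $H^p(X)$ consists of the holomorphic $F$ on $X$ with $\sup_{r<1}\int_{\Gamma_X}|F(rz)|^pd\sigma<\infty$. We use the following classical facts \cite{R69,R80,Zyg}. The limit $F^*(z)=\lim_{r\to1^-}F(rz)$ exists almost everywhere, and on $\D^n$ and $\B^n$ it is also a non-tangential limit. The map $F\mapsto F^*$ identifies $H^p(X)$ with a closed subspace of $L^p(\Gamma_X)$. The operator $S_X$ is the orthogonal projection onto $H^2(X)$, and $K_X$ is its kernel.

Fix an admissible quadruple and a corresponding function $g$.

\begin{definition}\label{defH}
A holomorphic function $f$ on $\Omega$ belongs to $H^p(\Omega)$ if
\[
\sup_{0<r<1}\int_{\Gamma_X}|f(\Phi(rz))|^p|g(rz)|^2d\sigma(z)<\infty.
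\]
A holomorphic function $F$ on $X$ belongs to $H^p(X,w^{1-\frac p2})$ if
\[
\sup_{0<r<1}\int_{\Gamma_X}|F(rz)|^p|g(rz)|^{2-p}d\sigma(z)<\infty.
\]
\end{definition}

Since $X$ is star-shaped, $g$ has holomorphic powers. The two conditions say that $g^{2/p}\cdot f\circ\Phi$ and $g^{2/p-1}F$ lie in $H^p(X)$. As $g^*\ne0$ almost everywhere, $f\circ\Phi$ and $F$ have boundary values and are determined by them. We regard $f$ as a function on $\Gamma_\Omega$ and $F$ as a function on $\Gamma_X$ in this way, and put
\[
Uf=g^*\cdot(f\circ\Phi).
\]

\begin{lemma}\label{lift}
The map $U$ is a bijection from $L^p(\Gamma_\Omega)$ onto the $G$-invariant functions in $L^p(\Gamma_X,w^{1-\frac p2})$, with
\begin{equation}\label{isometry}
\int_{\Gamma_X}|Uf|^pw^{1-\frac p2}d\sigma=|G|\int_{\Gamma_\Omega}|f|^pd\mu.
\end{equation}
It carries $H^p(\Omega)$ onto the $G$-invariant functions in $H^p(X,w^{1-\frac p2})$.
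\end{lemma}

\begin{proof}
The first claim follows from \eqref{change}, since $g^*$ is $G$-invariant and $|g^*|^2=w>0$ almost everywhere. If $F$ is $G$-invariant and holomorphic on $X$, then $F/g=f\circ\Phi$ for a locally bounded function $f$ on $\Omega$. This $f$ is holomorphic off the critical values of $\Phi$, and hence everywhere by Riemann's extension theorem. For $F=g\cdot f\circ\Phi$, the two integrals in Definition \ref{defH} coincide.
\end{proof}

In particular $H^2(\Omega)$ is closed in $L^2(\Gamma_\Omega)$. The orthogonal projection onto it is the Szeg\H{o} projection $S_\Omega$.

\begin{proof}[Proof of Theorems A and B]
Composition with $\tau\in G$ is unitary on $L^2(\Gamma_X)$ and maps $H^2(X)$ onto itself, so it commutes with $S_X$. Hence, on $G$-invariant functions, $S_X$ is the orthogonal projection onto the $G$-invariant part of $H^2(X)$. By Lemma \ref{lift} with $p=2$,
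\begin{equation}\label{intertwine}
US_\Omega=S_XU.
\end{equation}
Theorem B follows from \eqref{intertwine} and Lemma \ref{lift}. Evaluated at $z\in X$, the identity \eqref{intertwine} reads
\[
g(z)\,(S_\Omega f)(\Phi(z))=\int_{\Gamma_X}K_X(z,\zeta)\,g^*(\zeta)f(\Phi(\zeta))\,d\sigma(\zeta).
\]
This is Theorem A, because $g^*=w/\overline{g^*}$ and $\Phi_*(u\circ\Phi)=|G|u$.
\end{proof}

\section{Quotient domains of the polydisc and the ball}\label{SecQuot}

In this section $X$ is $\D^n$ or $\B^n$. Thus $\Gamma_X$ lies on the sphere $|z|=R$, with $R=\sqrt n$ or $R=1$.

\subsection{Admissible quadruples}

Write $[f]=\int_{\Gamma_X}|f|^{1/2}d\sigma$. Then $[f_1+f_2]\le[f_1]+[f_2]$, and $[f_1-f_2]$ is the complete metric of $L^{1/2}(\Gamma_X)$.

\begin{lemma}\label{squares}
The functions $\rho=(|P_1|^2+\dots+|P_J|^2)^{1/2}$, where the $P_j$ are holomorphic polynomials, are dense among the nonnegative functions in $L^{1/2}(\Gamma_X)$.
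\end{lemma}

\begin{proof}
The class of functions $\sum|P_j|^2$ on $\Gamma_X$ is closed under sums, products and multiplication by nonnegative constants. Let $x_\nu$ be a real coordinate of $\C^n=\R^{2n}$ and $v\in\C^n$ the corresponding unit vector. On $\Gamma_X$,
\[
2R(R\pm x_\nu)=|z\pm Rv|^2=\sum_{j=1}^n|z_j\pm Rv_j|^2,
\]
so the class contains $R\pm x_\nu$. Let $\psi\ge0$ be continuous on the cube $[-R,R]^{2n}$. The Bernstein polynomials of $\psi^2$ are nonnegative combinations of products of the functions $R\pm x_\nu$, and they converge uniformly to $\psi^2$. So $\psi|_{\Gamma_X}$ is a uniform limit of functions $\rho$, and such restrictions are dense.
\end{proof}

\begin{lemma}\label{step}
There are constants $\delta>0$ and $\kappa<1$ such that for every real $\varphi\in L^{1/2}(\Gamma_X)$ some holomorphic polynomial $F$ satisfies
\[
[\varphi-\Re F]+\delta[F]\le\kappa[\varphi].
\]
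\end{lemma}

\begin{proof}
Let $\xi=N+iN'$, with $N,N'$ independent standard normal variables. For a suitable $C$,
\[
|1-x|^{1/2}\le1-\frac x2-\frac{x^2}8+C|x|^3\qquad(x\in\R).
\]
This is Taylor's formula for $|x|\le\frac12$, and is clear for $|x|\ge\frac12$. Hence $\E|1-tN|^{1/2}\le1-t^2/8+C't^3<1$ for small $t>0$. Fix such a $t$, and then fix $\delta>0$ so that
\[
\gamma:=\E|1-tN|^{1/2}+\delta\,\E|t\xi|^{1/2}<1.
\]

We may assume $[\varphi]>0$. Put $\e=(1-\gamma)[\varphi]/4$, and choose $\rho$ as in Lemma \ref{squares} with $[\,|\varphi|-\rho\,]\le\e$. Let
\[
F=t(\xi_1P_1+\dots+\xi_JP_J),
\]
where the $\xi_j$ are independent copies of $\xi$. For fixed $z\in\Gamma_X$, the variable $F(z)$ has the same law as $t\rho(z)\xi$. Since $N$ is symmetric, at each such point
\[
\E|\varphi-\Re F|^{1/2}=\E\big||\varphi|-t\rho N\big|^{1/2}\le\big||\varphi|-\rho\big|^{1/2}+\rho^{1/2}\,\E|1-tN|^{1/2}.
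\]
Add $\delta\,\E|F|^{1/2}=\delta\rho^{1/2}\,\E|t\xi|^{1/2}$ and integrate over $\Gamma_X$ to get
\[
\E\big([\varphi-\Re F]+\delta[F]\big)\le\e+\gamma[\rho]\le2\e+\gamma[\varphi]=\frac{1+\gamma}2[\varphi].
\]
So some realization of $F$ satisfies the claim with $\kappa=(1+\gamma)/2$.
\end{proof}

\begin{proof}[Proof of Theorem E]
Let $\varphi_0=\frac12\log w$. Given $\varphi_j$, take the polynomial $F_j$ provided by Lemma \ref{step} and put $\varphi_{j+1}=\varphi_j-\Re F_j$. Then
\[
[\varphi_j]\le\kappa^j[\varphi_0],\qquad\delta[F_j]\le\kappa^{j+1}[\varphi_0].
\]
Hence $h=\sum_jF_j$ converges in $H^{1/2}(X)$, and $\Re h^*=\frac12\log w$ almost everywhere. The function
\[
g=\exp\Big(\frac1{|G|}\sum_{\tau\in G}h\circ\tau\Big)
\]
is holomorphic, zero-free and $G$-invariant. It has non-tangential limits almost everywhere, and $|g^*|^2=w$ because $w$ is $G$-invariant.
\end{proof}

\subsection{Reduction to weighted $L^2$ estimates}\label{SecReduction}

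We recall the two results that we quote.

\begin{theorem}[{\cite{Rie28,KV71}; see \cite[Theorem 6.3.1]{R80}}]\label{unweighted}
If $X$ is $\D^n$ or $\B^n$, then $S_X$ is bounded on $L^q(\Gamma_X)$ for $1<q<\infty$.
\end{theorem}

\begin{theorem}[\cite{SW58}]\label{SW}
Let $1\le p_0,p_1<\infty$ and $0<\theta<1$. A linear operator bounded on $L^{p_0}(u_0\,d\sigma)$ and on $L^{p_1}(u_1\,d\sigma)$ is bounded on $L^p(u\,d\sigma)$, where
\[
\frac1p=\frac\theta{p_0}+\frac{1-\theta}{p_1},\qquad u^{1/p}=u_0^{\theta/p_0}u_1^{(1-\theta)/p_1}.
\]
\end{theorem}

\begin{proposition}\label{criterion}
Suppose that the density satisfies $w(\lambda z)=w(z)$ for $\lambda\in\T$, and that for some $0<s_0<\infty$:
\begin{enumerate}
\item $w^{-s}$ is integrable if and only if $s<s_0$;
\item $S_X$ is bounded on $L^2(\Gamma_X,w^{-s})$ for $0<s<s_0$.
\end{enumerate}
Then $w$ is admissible. For every choice of $g$, the projection $S_\Omega$ is bounded on $L^p(\Gamma_\Omega)$ if and only if
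\[
\frac{2s_0+2}{2s_0+1}<p<2s_0+2.
\]
\end{proposition}

\begin{proof}
Since $w$ is bounded, (1) gives $\log w\in L^1$, and Theorem E applies. The operator $S_\Omega$ is self-adjoint, bounded on $L^2$, and the stated endpoints are conjugate exponents. So it suffices to treat $p>2$. Put $a=\frac p2-1$. By Theorem B, we must show that $S_X$ is bounded on the $G$-invariant functions in $L^p(\Gamma_X,w^{-a})$ exactly when $a<s_0$. All the weighted spaces below embed in $L^2(\Gamma_X)$, so $S_X$ is defined on them.

Let $a<s_0$. Choose $s\in(a,s_0)$ and put $\theta=2a/(sp)$. Then $0<\frac\theta2<\frac1p<\frac12$, so
\[
\frac1p=\frac\theta2+\frac{1-\theta}q
\]
for some $q\in(p,\infty)$. Moreover $(w^{-s})^{\theta/2}=(w^{-a})^{1/p}$. By (2) and Theorem \ref{unweighted}, $S_X$ is bounded on $L^2(\Gamma_X,w^{-s})$ and on $L^q(\Gamma_X)$. By Theorem \ref{SW}, it is bounded on $L^p(\Gamma_X,w^{-a})$.

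Let $a\ge s_0$. The $G$-invariant function $w$ lies in $L^p(\Gamma_X,w^{-a})$, since $p>a$. By its circular symmetry it is orthogonal to every nonconstant holomorphic monomial, so $S_Xw$ is a positive constant. By (1), this constant does not lie in $L^p(\Gamma_X,w^{-a})$.
\end{proof}

\begin{remark}
Theorem E does not assert that $g$ is bounded. In the situation of Proposition \ref{criterion}, no choice of $g$ lies in any $H^q(X)$, $q>0$. Otherwise subharmonicity on the discs $\D\zeta$ would give $|g(0)|^2\le w(\zeta)$ for almost every $\zeta$, whereas $\inf w=0$ by (1). For $p<2$ it follows that $S_X1=1\notin H^p(X,w^{1-\frac p2})$. Theorems C and D must therefore be read as estimates in $L^p(\Gamma_\Omega)$, which is also what the proofs in \cite{CY23} establish.
\end{remark}

\section{Quotient domains in $\C^2$}\label{SecEx}

It remains to check the hypotheses of Proposition \ref{criterion}. Conditions (1) and (2) are unchanged when $w$ is replaced by a comparable function.

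\subsection{The Szeg\H{o} projection on the symmetrized bidisc}

\begin{lemma}\label{circle}
Let $0<s<1$, $\eta\in\T$ and $f\in L^2(\T)$. Then
\[
\cos^2\Big(\frac{\pi s}2\Big)\int_\T|S_\D f|^2|z-\eta|^{-s}d\sigma\le\int_\T|f|^2|z-\eta|^{-s}d\sigma.
\]
\end{lemma}

\begin{proof}
For $\e>0$, the function $\phi(z)=(1+\e-\overline\eta z)^{-s}$ is bounded and holomorphic on $\D$, and $\Re\phi\ge c|\phi|$ with $c=\cos(\pi s/2)$. Let $F=S_\D f$. Since $\phi F\in H^2(\D)$ is orthogonal to $f-F$,
\[
c\int|F|^2|\phi|\le\Re\int\phi F\overline F=\Re\int\phi F\overline f\le\Big(\int|F|^2|\phi|\Big)^{\frac12}\Big(\int|f|^2|\phi|\Big)^{\frac12}.
\]
Thus $c^2\int|F|^2|\phi|\le\int|f|^2|\phi|$. As $\e$ decreases to $0$, $|\phi|$ increases to $|z-\eta|^{-s}$ on $\T$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Here $X=\D^2$, $\Phi(z)=(z_1+z_2,z_1z_2)$, and $G$ permutes the coordinates. With $z_j=e^{i\theta_j}$ we have $\partial_{\theta_1}\Phi=iz_1(1,z_2)$ and $\partial_{\theta_2}\Phi=iz_2(1,z_1)$. By \eqref{gram},
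\[
w^2=4-(1+\Re z_1\overline{z_2})^2=\tfrac12|z_1-z_2|^2(3+\Re z_1\overline{z_2}).
\]
So $w$ has circular symmetry, $w\approx|z_1-z_2|$, and (1) holds with $s_0=1$. The operator $S_{\D^2}$ is $S_\D$ applied in each variable in turn. Applying Lemma \ref{circle} twice, with $\eta$ equal to the other variable, gives (2). Proposition \ref{criterion} yields the range $\frac43<p<4$.
\end{proof}

\subsection{The Szeg\H{o} projection on generalized Thullen domains}

\begin{lemma}\label{sphere}
For $0\le a,b<1$, the projection $S_{\B^2}$ is bounded on $L^2(\Sp^3,|z_1|^{-2a}|z_2|^{-2b})$.
\end{lemma}

\begin{proof}
Write $z=(\sqrt t\,e^{i\theta_1},\sqrt{1-t}\,e^{i\theta_2})$. Then $d\sigma=\frac12\,dt\,d\theta_1d\theta_2$, and the weight is $u(t)=t^{-a}(1-t)^{-b}$. Unmarked integrals in this proof are over $0<t<1$. The monomials $z^\alpha=\rho_\alpha(t)e^{i\alpha\cdot\theta}$, where $\rho_\alpha^2=t^{\alpha_1}(1-t)^{\alpha_2}$, form an orthogonal basis of $H^2(\B^2)$. So for $f=\sum_{\alpha\in\Z^2}f_\alpha(t)e^{i\alpha\cdot\theta}$,
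\[
S_{\B^2}f=\sum_{\alpha_1,\alpha_2\ge0}c_\alpha\rho_\alpha(t)e^{i\alpha\cdot\theta},\qquad c_\alpha=\frac{\int f_\alpha\rho_\alpha}{\int\rho_\alpha^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\int|c_\alpha\rho_\alpha|^2u\le A_\alpha\int|f_\alpha|^2u,\qquad A_\alpha=\frac{\int\rho_\alpha^2u\,\int\rho_\alpha^2u^{-1}}{\big(\int\rho_\alpha^2\big)^2}.
\]
By Parseval's identity in $\theta$, it suffices to bound $A_\alpha$. With $x=\alpha_1+1$ and $y=\alpha_2+1$, the beta integral gives
\[
A_\alpha=\frac{Q(x,a)\,Q(y,b)}{Q(x+y,a+b)},\qquad Q(x,a):=\frac{\Gamma(x-a)\Gamma(x+a)}{\Gamma(x)^2}.
\]
We have $Q\ge1$, since $\Gamma$ is log-convex, and $Q(x+1,a)=(1-a^2/x^2)\,Q(x,a)\le Q(x,a)$. Hence $A_\alpha\le Q(1,a)\,Q(1,b)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Here $X=\B^2$, $\Phi(z)=(z_1^m,z_2^k)$, and $G$ multiplies $z_1$ and $z_2$ by $m$-th and $k$-th roots of unity. Write $z_j=r_je^{i\theta_j}$ with $r_1=\cos\psi$ and $r_2=\sin\psi$. The vectors $\partial_{\theta_1}\Phi$, $\partial_{\theta_2}\Phi$, $\partial_\psi\Phi$ are orthogonal in $\R^4$, with lengths
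\[
mr_1^m,\qquad kr_2^k,\qquad\ell=\big(m^2r_1^{2m-2}r_2^2+k^2r_1^2r_2^{2k-2}\big)^{1/2}.
\]
The case $m=k=1$ gives the denominator in \eqref{gram}, so $w=mk\,r_1^{m-1}r_2^{k-1}\ell$. In particular $w$ has circular symmetry. Near $r_1=0$ we have $\ell\approx r_1$ if $m\ge2$ and $\ell\approx1$ if $m=1$, and similarly near $r_2=0$. Elsewhere $\ell$ is positive. Hence
\[
w\approx|z_1|^{m'}|z_2|^{k'},
\]
where $j'=j$ for $j\ge2$ and $1'=0$.

Let $M=\max(m,k)=\max(m',k')$. In the notation of Lemma \ref{sphere}, $w^{-s}\approx t^{-a}(1-t)^{-b}$ with $a=sm'/2$ and $b=sk'/2$. So (1) holds with $s_0=2/M$, and the lemma gives (2). Proposition \ref{criterion} yields the range
\[
\frac{2M+4}{M+4}<p<\frac{2M+4}M.
\]
These intervals shrink as $M$ grows, so this is the intersection in Theorem D.
\end{proof}

\subsection{Minimal ball}

The minimal ball is $\B_*=\{\xi\in\C^2:|\xi|^2+|\xi_1^2+\xi_2^2|<1\}$.

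\begin{corollary}
On $\B_*$, the range of $L^p$ boundedness of the Szeg\H{o} projection is $\frac43<p<4$.
\end{corollary}

\begin{proof}
The unitary map $\xi=\frac1{\sqrt2}(\zeta_1+\zeta_2,\,i\zeta_1-i\zeta_2)$ satisfies $|\xi|^2+|\xi_1^2+\xi_2^2|=(|\zeta_1|+|\zeta_2|)^2$. It therefore carries $\Omega_{2,2}$ onto $\B_*$ and preserves surface measure. Apply Theorem D with $m=k=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale79} A.~B. Aleksandrov, \emph{Approximation by rational functions, and an analogue of the M.~Riesz theorem on conjugate functions for $L^p$-spaces with $p\in(0,1)$}, Math. USSR-Sb. 35 (1979), 301--316.

\bibitem{Ale82} A.~B. Aleksandrov, \emph{The Hardy classes $H^p$ for $p<1$ and semi-inner functions in the ball}, Dokl. Akad. Nauk SSSR 262 (1982), 1033--1036.

\bibitem{Ale84} A.~B. Aleksandrov, \emph{Inner functions on compact spaces}, Funct. Anal. Appl. 18 (1984), 87--98.

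\bibitem{Bel82} S.~R. Bell, \emph{The Bergman kernel function and proper holomorphic mappings}, Trans. Amer. Math. Soc. 270 (1982), 685--691.

\bibitem{BCEM22} C. Bender, D. Chakrabarti, L. Edholm and M. Mainkar, \emph{$L^p$-regularity of the Bergman projection on quotient domains}, Canad. J. Math. 74 (2022), 732--772.

\bibitem{CM26} D. Chakrabarti and A. Monguzzi, \emph{The $L^p$-regularity problem for the Bergman projection of two-dimensional Rudin ball quotients}, arXiv:2601.23074.

\bibitem{CKY20} L. Chen, S.~G. Krantz and Y. Yuan, \emph{$L^p$ regularity of the Bergman projection on domains covered by the polydisc}, J. Funct. Anal. 279 (2020), 108522.

\bibitem{CY23} L. Chen and Y. Yuan, \emph{Hardy spaces and Szeg\H{o} projection on quotient domains}, arXiv:2310.12151.

\bibitem{CZ16} \v{Z}. \v{C}u\v{c}kovi\'c and Y.~E. Zeytuncu, \emph{Mapping properties of weighted Bergman projection operators on Reinhardt domains}, arXiv:1510.00942.

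\bibitem{GG23} A. Ghosh and G. Ghosh, \emph{$L^p$ regularity of Szeg\"o projections on quotient domains}, New York J. Math. 29 (2023), 911--930.

\bibitem{HL36} G.~H. Hardy and J.~E. Littlewood, \emph{Some more theorems concerning Fourier series and Fourier power series}, Duke Math. J. 2 (1936), 354--382.

\bibitem{HS60} H. Helson and G. Szeg\H{o}, \emph{A problem in prediction theory}, Ann. Mat. Pura Appl. 51 (1960), 107--138.

\bibitem{KV71} A. Kor\'anyi and S. V\'agi, \emph{Singular integrals on homogeneous spaces and some problems of classical analysis}, Ann. Scuola Norm. Sup. Pisa 25 (1971), 575--648.

\bibitem{LS04} L. Lanzani and E.~M. Stein, \emph{Szeg\"o and Bergman projections on non-smooth planar domains}, J. Geom. Anal. 14 (2004), 63--86.

\bibitem{LS17} L. Lanzani and E.~M. Stein, \emph{The Cauchy--Szeg\H{o} projection for domains in $\C^n$ with minimal smoothness}, Duke Math. J. 166 (2017), 125--176.

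\bibitem{MZ15} S. Munasinghe and Y.~E. Zeytuncu, \emph{$L^p$ regularity of weighted Szeg\"o projections on the unit disc}, arXiv:1503.03320.

\bibitem{Q68} D.~G. Quillen, \emph{On the representation of hermitian forms as sums of squares}, Invent. Math. 5 (1968), 237--242.

\bibitem{Rie28} M. Riesz, \emph{Sur les fonctions conjugu\'ees}, Math. Z. 27 (1928), 218--244.

\bibitem{R69} W. Rudin, \emph{Function theory in polydiscs}, Benjamin, 1969.

\bibitem{R80} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\bibitem{R83} W. Rudin, \emph{Inner functions in the unit ball of $\C^n$}, J. Funct. Anal. 50 (1983), 100--126.

\bibitem{R86} W. Rudin, \emph{New constructions of functions holomorphic in the unit ball of $\C^n$}, CBMS Regional Conf. Ser. in Math. 63, Amer. Math. Soc., 1986.

\bibitem{RW83} J. Ryll and P. Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. 276 (1983), 107--116.

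\bibitem{SW58} E.~M. Stein and G. Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. 87 (1958), 159--172.

\bibitem{WW21} N.~A. Wagner and B.~D. Wick, \emph{Weighted $L^p$ estimates for the Bergman and Szeg\H{o} projections on strongly pseudoconvex domains with near minimal smoothness}, Adv. Math. 384 (2021), 107745.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric series}, Vol. II, 2nd ed., Cambridge Univ. Press, 1959, Chapter XVII.

\end{thebibliography}

\end{document}
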